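\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notn}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\bfrac}[2]{\brac{\frac{#1}{#2}}}

\begin{document}
\title{A Short Proof of the Online Packing Theorem\\ for Hamilton Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Briggs, Frieze, Krivelevich, Loh and Sudakov proved that, for fixed $\sigma$, the edges of the random graph process can be colored online with $\sigma$ colors so that w.h.p.\ every color class is Hamiltonian as soon as the minimum degree reaches $2\sigma$. We give a short proof of this theorem. The coloring rule is deterministic, has a single phase, and keeps one bounded counter at each vertex. Its analysis rests on the fact that the number of counters below their maximum decays exponentially.
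\end{abstract}
AMS Classification Codes: 05C80, 05C45, 05C15.

\section{Introduction}
Let $e_1,\ldots,e_N$, where $N=\binom n2$, be the edges of the complete graph on $[n]$ in a uniformly random order, and let $G_t$ be the graph formed by the first $t$ of them. The sequence $(G_t)$ is the \emph{random graph process}. We write $\tau_k$ for the least $t$ such that $G_t$ has minimum degree at least $k$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

In this process, low degrees are the last obstacle to Hamilton cycles. Following work of P\'osa \cite{Po} and of Koml\'os and Szemer\'edi \cite{KSz}, it was shown by Bollob\'as \cite{Bo} and by Ajtai, Koml\'os and Szemer\'edi \cite{AKS} that $G_{\tau_2}$ is w.h.p.\ Hamiltonian. Bollob\'as and Frieze \cite{BF} found $\sigma$ edge-disjoint Hamilton cycles in $G_{\tau_{2\sigma}}$ for every fixed $\sigma$. Optimal packings in denser random graphs were obtained in \cite{KKO,KS}.

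In an \emph{online} problem, an algorithm makes an irrevocable decision at each step without seeing the later edges. Krivelevich, Lubetzky and Sudakov \cite{KLS} studied Hamiltonicity when the decision is which of several offered edges to keep, and Lee, Sudakov and Vilenchik \cite{LSV} when it is how to orient the new edge. Frieze, Krivelevich and Michaeli \cite{FKM} showed that one can select $O(n)$ edges online which w.h.p.\ contain a Hamilton cycle at time $\tau_2$.

Here the decision is which color to give the new edge. Briggs, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS} proved the following online form of the Bollob\'as--Frieze theorem. Anastos and Briggs \cite{AB} later extended it to directed cycles, using a randomized algorithm with several phases.

\begin{thm}[\cite{BFKLS}]\label{main}
Fix an integer $\sigma\ge2$. There is an online algorithm that colors the edges of the random graph process with $\sigma$ colors so that w.h.p.\ $G_{\tau_{2\sigma}}$ contains a monochromatic Hamilton cycle of every color.
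\end{thm}

Our purpose is to give a simpler proof. As a by-product, the algorithm is deterministic and does not need to know $n$.

We keep the outline of \cite{BFKLS}: give priority to vertices that lack colors, build an expander in each color, and finish with reserved random edges. The main difficulty is that a vertex of final degree $2\sigma$ cannot afford one badly colored edge, and such vertices cannot be recognized in advance. In \cite{BFKLS} this is handled by a long computation, conditional on the neighbors of a vertex, their degrees and the arrival times of its edges. Further arguments then give logarithmic degrees in each color, and expansion in three ranges of set sizes.

With our rule, one supermartingale bounds the number of unsatisfied vertices at all relevant times simultaneously (Lemma \ref{decay}). The main difficulty then reduces to a short union bound (Lemma \ref{degree}). The same supermartingale bound reduces the expansion of sets of satisfied vertices to one edge count in the uncolored process (Lemma \ref{large}). Apart from textbook inequalities, we quote only the Erd\H{o}s--R\'enyi threshold for minimum degree (Lemma \ref{ER}) and P\'osa's lemma (Lemma \ref{posa}).

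\section{Description of the coloring procedure}
Put $q=2\sigma$, $K=56\sigma$ and $\tau=\tau_q$, and let the colors be the residues modulo $\sigma$. Each vertex tries to collect edges with \emph{labels} $1,2,\ldots,K$, in this order, and a counter records its progress. When the two ends of an edge want different labels, the end that is further behind wins. Counters that cycle through the colors also appear in two phases of the algorithm of \cite{AB}, and an expander made of boundedly many early edges at each vertex is used in \cite{FKM}.

\begin{notn}
\emph{Step $t$} is the arrival and coloring of $e_t$, and \emph{time $t$} is the moment just after it. Logarithms are natural, $n$ is large, and implicit constants may depend on $\sigma$.
\end{notn}

\subsection{Coloring Algorithm MIN}
Initially $c(v)=0$ for every vertex $v$. When $e_t=uv$ arrives, let $j=\min\{c(u),c(v)\}$.
\begin{enumerate}[(1)]
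\item If $j<K$, give $e_t$ the label $j+1$ and the color $(j+1)\bmod\sigma$. Increase by one each of $c(u),c(v)$ that equals $j$.
\item If $j=K$, give $e_t$ no label and the color $t\bmod\sigma$.
\end{enumerate}

\begin{defn}
Let $c_t(v)$ be the value of $c(v)$ at time $t$. A vertex is \emph{full} if its counter equals $K$, and \emph{hungry} otherwise. Let $U_t$ be the set of hungry vertices at time $t$. For a color $i$, let $\Gamma_i$ be the spanning subgraph of $G_\tau$ formed by the labeled edges of color $i$.
\end{defn}

A vertex $v$ lies on edges with each of the labels $1,\ldots,c(v)$. Hence, for every integer $k$,
\begin{equation}\label{balance}
\text{if $c_t(v)\ge k\sigma$, then $v$ lies on at least $k$ labeled edges of each color in $G_t$.}
\end{equation}

\section{Structural properties}
This section concerns only the uncolored process. Let
\[
m=\left\lceil\frac n2\brac{\log n+\brac{q-\frac32}\log\log n}\right\rceil,\qquad
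M=\lfloor n\log n\rfloor,\qquad \alpha=(\log n)^{-1/3}.
\]

\begin{lem}[Erd\H{o}s and R\'enyi \cite{ER}]\label{ER}
Let $t=\frac n2(\log n+(q-1)\log\log n+x_n)$ with $q$ fixed. Then $\P(\tau_q\le t)$ tends to $0$ if $x_n\to-\infty$ and to $1$ if $x_n\to\infty$. In particular, w.h.p.\ $m\le\tau\le M$.
\end{lem}

For the next two lemmas, note that $\ell$ given pairs are all edges of $G_t$ with probability at most $(t/N)^\ell\le(3t/n^2)^\ell$.

\begin{lem}\label{maxdeg}
W.h.p.\ the maximum degree satisfies $\Delta(G_M)\le20\log n$.
\end{lem}
\begin{proof}
With $D=\lceil20\log n\rceil$, the probability of failure is at most $n\binom nD(3M/n^2)^D\le n(3e/20)^D=o(1)$.
\end{proof}

\begin{lem}\label{sparse}
Let $t_b=\lfloor n\sqrt{n/b}\rfloor$. W.h.p., for every integer $1\le b\le\alpha n$, every set of at most $6b$ vertices spans fewer than $14b$ edges of $G_{t_b}$.
\end{lem}
\begin{proof}
It suffices to consider sets of exactly $6b$ vertices. For a given $b=xn$, the probability of failure is at most
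\[
\binom n{6b}\binom{18b^2}{14b}\bfrac{3}{n\sqrt x}^{14b}
\le\left[\bfrac e{6x}^6\brac{4e\sqrt x}^{14}\right]^b=(Cx)^b\le(C\alpha)^b,
\]
where $C$ is an absolute constant. The sum over $b\ge1$ is $o(1)$.
\end{proof}

\section{Analysis of MIN}
Let $\omega=\log\log\log n$ and $\rho_t=\omega e^{-t/(2Kn)}$. We will use the bounds
\begin{equation}\label{sums}
\sum_{t\ge1}\rho_t\le2K\omega n,\qquad \sum_{t\ge1}t\rho_t=O(\omega n^2),\qquad
\rho_tn\ge20\log n\ \text{ for }t\le M.
\end{equation}
Call step $t$ \emph{regular} if $\Delta(G_{t-1})\le20\log n$ and $|U_{t-1}|\le\rho_tn$. This is determined by $e_1,\ldots,e_{t-1}$. Let $\cR$ be the event that all steps $t\le M$ are regular.

\begin{lem}\label{decay}
W.h.p.\ $\cR$ holds.
\end{lem}
\begin{proof}
Let $\Phi_t=\sum_v(K-c_t(v))$, so that $|U_t|\le\Phi_t\le K|U_t|$. The sequence $\Phi_t$ never increases, and it drops at step $t+1$ if $e_{t+1}$ meets $U_t$. Suppose that $\Delta(G_t)\le20\log n$. Then at least $|U_t|n/4$ of the at most $n^2/2$ missing edges meet $U_t$, so
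\[
\E(\Phi_{t+1}\mid e_1,\ldots,e_t)\le\Phi_t-\frac{|U_t|}{2n}\le\Phi_te^{-1/(2Kn)}.
\]
Put $X_t=\Phi_te^{t/(2Kn)}$ if $\Delta(G_t)\le20\log n$, and $X_t=0$ otherwise. Then $(X_t)$ is a nonnegative supermartingale with $X_0=Kn$, and the maximal inequality gives $\P(\max_tX_t\ge\omega n/2)\le2K/\omega=o(1)$. Together with Lemma \ref{maxdeg}, this shows that w.h.p., for all $t\le M$, the degree bound holds and
\[
|U_{t-1}|\le\Phi_{t-1}\le\tfrac12\omega ne^{-(t-1)/(2Kn)}\le\rho_tn.\qedhere
\]
\end{proof}

Say that a set $S$ of vertices \emph{waits} at step $t$ if $S\subseteq U_{t-1}$ and no counter in $S$ changes at step $t$. Since hungry vertices quickly become rare, waiting for $m$ steps is hardly more likely than staying isolated for $m$ steps. To make this precise, let
\[
\theta=\frac1{n(\log n)^{q-7/4}}.
\]

\begin{lem}\label{wait}
Let $S$ be a set of one or two vertices, and let $I\subseteq[M]$ with $|I|\le3K$. For $t\in I$, let $A_t$ be an event determined by $e_1,\ldots,e_t$ such that $\P(A_t\mid e_1,\ldots,e_{t-1})\le p_t$ whenever step $t$ is regular. Then
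\[
\P\big(\cR\text{ holds, all $A_t$ occur, and $S$ waits at all steps in }[m]\setminus I\big)
\le\theta^{|S|}\prod_{t\in I}p_t.
\]
\end{lem}
\begin{proof}
Suppose that step $t\le m$ is regular and $S\subseteq U_{t-1}$. By \eqref{sums}, each vertex of $S$ is non-adjacent to at least $(1-2\rho_t)n$ full vertices. So at least $|S|(1-2\rho_t)n$ missing edges join $S$ to a full vertex, and each of them would raise a counter in $S$. Given $e_1,\ldots,e_{t-1}$, the set $S$ therefore waits at a regular step $t$ with probability at most $\exp(-2|S|(1-2\rho_t)/n)$.

Now expose the edges in order, stopping at the first irregular step, and multiply the bounds on the conditional probabilities. The lemma follows because, by \eqref{sums},
\[
\prod_{t\in[m]\setminus I}e^{-2(1-2\rho_t)/n}\le e^{-2m/n+8K\omega+o(1)}
=O\bfrac{(\log\log n)^{8K}}{n(\log n)^{q-3/2}}=o(\theta).\qedhere
\]
\end{proof}

To find suitable $p_t$, note that for $t\le M$, whatever the past, $e_t$ equals any given pair with probability at most $1/(N-M)\le3/n^2$.

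We now come to the main point. As in \cite{BFKLS}, it is essential that the first edge at a vertex is never wasted.

\begin{lem}\label{degree}
W.h.p.\ $c_\tau(v)\ge q$ for every vertex $v$. Consequently every $\Gamma_i$ has minimum degree at least $2$.
\end{lem}
\begin{proof}
Suppose that $\cR$ holds, $m\le\tau\le M$, and $c_\tau(v)\le q-1$. As $v$ has degree at least $q$ in $G_\tau$, some edge $e_s=uv$ with $s\le\tau$ did not raise $c(v)$. By the rule of MIN,
\[
0\le c_{s-1}(u)<c_{s-1}(v)<K.
\]
Thus $u\in U_{s-1}$, and $c(v)$ was raised at some step $r<s$. Let $J$ be the set of steps up to time $\tau$, other than $r$, at which $c(v)$ was raised. Then $|J|\le q-2$, and $\{v\}$ waits at every step of $[m]$ outside $I=J\cup\{r,s\}$.

Fix $v,r,s,J$ and apply Lemma \ref{wait}. For $t\in J\cup\{r\}$, let $A_t$ be the event $v\in e_t$, with $p_t=3/n$. Let $A_s$ be the event that $e_s$ joins $v$ to a vertex of $U_{s-1}$, with $p_s=3\rho_s/n$. There are fewer than $s$ choices of $r$ for each $s$. Summing over $v,r,s,J$ and using \eqref{sums}, we bound the probability of our supposition by
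\[
n\theta\brac{\sum_{s\le M}\frac{3s}n\cdot\frac{3\rho_s}n}\sum_{j=0}^{q-2}\bfrac{3M}n^j
=O\brac{n\theta\omega(\log n)^{q-2}}=O\bfrac{\omega}{(\log n)^{1/4}}=o(1).
\]
The first assertion follows by Lemmas \ref{ER} and \ref{decay}, and the second by \eqref{balance}.
\end{proof}

Call a vertex \emph{small} if it is hungry at time $m$, and \emph{large} otherwise.

\begin{lem}\label{far}
W.h.p.\ no two small vertices are joined by a path of length at most $4$ in $G_M$.
\end{lem}
\begin{proof}
Suppose that $\cR$ holds and that such a path has length $\ell$ and set of ends $S$. Specify the path and the arrival steps of its edges, in at most $n^{\ell+1}M^\ell$ ways. Specify also the $j\le2K$ other steps in $[m]$ at which a counter in $S$ is raised. At all remaining steps in $[m]$ the set $S$ waits. Apply Lemma \ref{wait} with $p_t=3/n^2$ for the arrival of each edge of the path, and $p_t=6/n$ for the event that $e_t$ meets $S$ at each of the other $j$ steps. Since $\theta\le1/n$, the total probability is at most
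\[
\theta^2\sum_{\ell=1}^4\sum_{j=0}^{2K}n^{\ell+1}\bfrac{3M}{n^2}^\ell\bfrac{6M}n^j
=O\bfrac{(\log n)^{2K+4}}n=o(1).\qedhere
\]
\end{proof}

\subsection{Expansion}
Let $N_i[S]$ denote the set $S$ together with all its neighbors in $\Gamma_i$. No further probability estimates are needed for expansion. In the next two proofs we assume that $m\le\tau\le M$ and that the conclusions of Lemmas \ref{sparse}, \ref{decay}, \ref{degree} and \ref{far} hold.

\begin{lem}\label{large}
W.h.p.\ $|N_i[B]|\ge6|B|$ for every color $i$ and every set $B$ of at most $\alpha n$ large vertices.
\end{lem}
\begin{proof}
Let $|B|=b=xn\ge1$ and $t=\min\{t_b,m\}$. We claim that at least half of $B$ is full at time $t$. If $t=m$, then all of $B$ is. Otherwise step $t_b+1$ is regular, and
\[
|U_t|\le\omega n\exp\brac{-\frac1{2K\sqrt x}}\le\frac{xn}2,
\]
because $x\le\alpha=o(1)$ and $\omega\le1/x$.

By \eqref{balance}, each vertex that is full at time $t$ lies on at least $56$ edges of $\Gamma_i\cap G_t$. So at least $\frac12\cdot56\cdot\frac b2=14b$ edges of $\Gamma_i\cap G_{t_b}$ meet $B$. They all lie inside $N_i[B]$, and Lemma \ref{sparse} gives $|N_i[B]|>6b$.
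\end{proof}

Small vertices are now included by the usual separation argument (compare \cite{BFKLS}).

\begin{cor}\label{expand}
W.h.p.\ $|N_i[S]|\ge3|S|$ for every color $i$ and every set $S$ of at most $\alpha n$ vertices.
\end{cor}
\begin{proof}
Let $A$ and $B$ be the sets of small and large vertices of $S$. For $a\in A$, let $T_a$ consist of $a$ and two of its neighbors in $\Gamma_i$, which exist by Lemma \ref{degree}. By Lemma \ref{far}, these triples are disjoint, and for each $w\in B$ the set $N_i[\{w\}]$ meets at most one of them. So $N_i[B]$ contains at most $3|B|$ vertices of the triples, and Lemma \ref{large} gives
\[
|N_i[S]|\ge3|A|+6|B|-3|B|=3|S|.\qedhere
\]
\end{proof}

\section{Rotations}
Call a graph on $[n]$ an \emph{expander} if every set $S$ of at most $\alpha n$ vertices has at least $2|S|$ neighbors outside $S$. Adding edges preserves this property, and by Corollary \ref{expand} every $\Gamma_i$ has it w.h.p. We use the following standard consequence of P\'osa's rotation argument \cite{Po}; this form is proved in \cite[Section 2.3]{Kr}.

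\begin{lem}\label{posa}
Let $k$ be a positive integer, and let $H$ be a connected non-Hamiltonian graph in which every set $S$ of at most $k$ vertices has at least $2|S|$ neighbors outside $S$. Then there are at least $(k+1)^2/2$ non-edges $f$ such that $H+f$ is Hamiltonian or has a longer longest path than $H$.
\end{lem}

Call a non-edge a \emph{booster} if adding it creates a Hamilton cycle, increases the length of a longest path, or joins two components. Every non-Hamiltonian expander has at least $\alpha^2n^2/2$ boosters. If it is connected, this is Lemma \ref{posa} with $k=\lfloor\alpha n\rfloor$. If not, each component has more than $\alpha n$ vertices, and we take the pairs between two components. Path length and number of components can each change at most $n-1$ times, so a graph on $[n]$ becomes Hamiltonian after at most $2n$ successive additions of boosters.

\begin{proof}[Proof of Theorem \ref{main}]
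As in \cite{BFKLS}, we look for boosters among late edges between full vertices. A conditioning similar to the one below is used in \cite{FKM}.

Let $m_0=\lfloor m/2\rfloor$ and $U=U_{m_0}$, and let $F$ be the set of non-edges of $G_{m_0}$ with both ends outside $U$. Let $\cI$ be the information consisting of $e_1,\ldots,e_{m_0}$ and the arrival step of every pair not in $F$. Call the remaining steps \emph{blank}. Given $\cI$, the pairs of $F$ occupy the blank steps in a uniformly random order.

An edge arriving at a blank step $t$ joins two full vertices. It receives no label, changes no counter, and is colored $t\bmod\sigma$. It has no effect on $\tau$ either, since its ends already have degree at least $K\ge q$. Hence $\cI$ determines $\tau$ and all the graphs $\Gamma_i$. W.h.p.\ $\cI$ has the following properties:
\begin{enumerate}[(i)]
\item $\tau\ge m$, and every $\Gamma_i$ is an expander;
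\item $|U|\le n/\log^2n$;
\item at most $n$ steps in $(m_0,m]$ are not blank.
\end{enumerate}
Indeed, (i) follows from Lemma \ref{ER} and Corollary \ref{expand}. Lemma \ref{decay} gives $|U|\le\omega n^{1-1/(8K)}$ and hence (ii). The edges arriving at the steps counted in (iii) all meet $U$, so by Lemma \ref{maxdeg} there are at most $20|U|\log n\le n$ of them.

Fix such an $\cI$ and a color $i$. Call a blank step $t\le m$ a \emph{trial} if $t\equiv i\pmod\sigma$. By (iii) there are at least $L=\lceil n\log n/(5\sigma)\rceil$ trials. Start with $H=\Gamma_i$, reveal the edges at all blank steps in order, and add to $H$ the edge revealed at each trial. Throughout, $H$ is an expander consisting of edges of color $i$ in $G_\tau$.

A trial \emph{succeeds} if $H$ is already Hamiltonian or the new edge is a booster of $H$. If $H$ is not Hamiltonian before a trial, it has at least $\alpha^2n^2/2$ boosters. At most $n^2/\log^2n$ of them meet $U$, and at most $m$ have already arrived. So at least $\alpha^2n^2/4$ are pairs of $F$ that have not yet been revealed. The new edge is uniform among the at most $n^2/2$ unrevealed pairs of $F$. Thus each trial succeeds with conditional probability at least $\alpha^2/2$, whatever was revealed before it.

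After $2n$ successes $H$ is Hamiltonian. The probability that $G_\tau$ has no Hamilton cycle of color $i$, given $\cI$, is therefore at most
\[
\P\brac{\Bin(L,\alpha^2/2)<2n}=o(1),
\]
by Chebyshev's inequality, since $L\alpha^2/2=\Omega(n(\log n)^{1/3})$. A union bound over the $\sigma$ colors completes the proof.
\end{proof}

\section{Concluding remarks}
The proof does not assume the offline hitting time theorems of \cite{AKS,Bo,BF}. It also applies unchanged to $\sigma=1$, so it reproves the existence of $\sigma$ edge-disjoint Hamilton cycles in $G_{\tau_{2\sigma}}$, w.h.p., for every fixed $\sigma\ge1$.

We have not optimized the constant in $K=56\sigma$, which was chosen to make the union bound in Lemma \ref{sparse} immediate. Like \cite{BFKLS}, we treat only fixed $\sigma$. The main restriction in our argument is the factor $e^{8K\omega}$ in the proof of Lemma \ref{wait}, which has to be absorbed by the single factor of $\log n$ saved in Lemma \ref{degree}. In view of the offline results of \cite{KKO,KS}, it would be interesting to know how fast $\sigma$ may grow in Theorem \ref{main}.

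\end{document}
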